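# THE F–CONJECTURE FOR PAINTED STABLE CURVES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexeev has shown that one–dimensional strata do not generate the cone of curves of $\overline M_{0,n}$ for large $n$. We study the same question for the moduli spaces of genus $g$ curves with $m$ white (heavy) and arbitrarily many black (light) points. We prove that strata generate the relative cone of curves over $\overline M_{g,m}$ for all $g$ and $m$, and the whole cone for $g+m\le 3$. After passing to the quotient by permutations of the black points, the latter statement holds for $g+m\le 7$. In genus zero we also prove base point freeness theorems. The proofs use submodular functions.

## §0. Introduction and summary

The purpose of this paper is to find out how much of the F–conjecture survives when most of the marked points are allowed to collide. We first recall the conjecture and the spaces in question. Then we state the results and compare them with earlier ones.

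The ground field is algebraically closed. In statements about positive genus, its characteristic is different from $2$. Moduli spaces are coarse, and divisors have rational coefficients unless they are called line bundles.

**0.1. The F–conjecture.** The closures of the one–dimensional topological strata of $\overline M_{g,n}$ are called *F–curves*. A divisor is *F–nef* if it has non–negative degree on all of them. The F–conjecture of Fulton and Faber ([GKM], Conjecture 0.2) says that every F–nef divisor is nef. Dually, F–curves should generate the closed cone of effective curves.

Gibney, Keel and Morrison reduced the conjecture to genus zero. It holds for $\overline M_{0,n}$ with $n\le 8$ ([KeMc], [FeMe]). Recently Alexeev disproved it for large $n$ in every characteristic ([A1], [A2]).

**0.2. Painted curves.** Let $S=W\sqcup B$ be a finite set. The elements of $W$ are called *white* and those of $B$ *black*. We put $m=|W|$, $n=|B|$, and assume that $2g-2+m>0$.

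The space $\overline L_{g,S}$ of painted stable curves was introduced in [LoMa1]. On such a curve black points may coincide with each other, but not with white points or nodes. By [Ma], this is Hassett's space with weight $1$ at the white points and very small weights at the black ones. For $g\ge2$ and $m=0$ it compactifies the $n$–th fibre power of the universal curve over $M_g$.

From [H] (Theorems 2.1, 4.1 and 4.3) we know that $\overline L_{g,S}$ is projective and that there are morphisms
$$
\overline M_{g,S}\ \xrightarrow{\ \rho\ }\ \overline L_{g,S}\ \xrightarrow{\ \pi\ }\ \overline M_{g,W}. \tag{0.1}
$$
Here $\rho$ is birational. It collapses every rational tail of a curve that carries only black points. The composition $\pi\rho$ forgets the black points.

An *F–curve of* $\overline L_{g,S}$ is a curve which is the image under $\rho$ of an F–curve of $\overline M_{g,S}$. It is *vertical* if $\pi$ maps it to a point. A divisor is *$\pi$–nef* if it has non–negative degree on every curve contracted by $\pi$.

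**0.3. Results.** The first theorem puts no restriction on the genus or the number of points.

**0.3.1. Theorem.** *A divisor on $\overline L_{g,S}$ is $\pi$–nef if and only if it has non–negative degree on all vertical F–curves. If $g=0$, every such divisor is $\pi$–semiample.*

Thus the relative cone of curves is rational polyhedral, and in genus zero all its faces can be contracted.

**0.3.2. Theorem.** *Let $g+m\le 3$ and let $n$ be arbitrary. Then every F–nef divisor on $\overline L_{g,S}$ is nef. If $g=0$, every F–nef line bundle is generated by global sections.*

**0.3.3. Theorem.** *Assume the F–conjecture for $\overline M_{0,g+m+1}$. Then, for every $n$, all F–nef divisors on $\overline L_{g,S}$ invariant under permutations of $B$ are nef. In particular, this holds for $g+m\le 7$.*

*Conversely, for $g=0$ this conclusion for one value $n\ge1$ implies the F–conjecture for $\overline M_{0,m+1}$.*

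**0.4. Earlier work and the remaining cases.** With two white points and $g=0$ one gets the permutohedral toric variety ([LoMa1]). There the analogue of Theorem 0.3.2 is a standard fact of toric geometry. Ricci [R] proved the F–conjecture for the genus zero Hassett spaces whose universal curve is a $\mathbf P^1$–bundle. All these varieties are Mori dream spaces.

With three white points this is no longer so. The space $\overline L_{0,S}$ then dominates the blow–up of the permutohedral variety at the unit of the torus. In characteristic zero that blow–up has a non–polyhedral pseudoeffective cone for $n\ge7$ ([CLTU], after [CT]). Its nef cone is determined by the Seshadri constants computed by Ito [I]. We recover this cone, together with global generation, in 2.7.

Our method in genus zero is to move a divisor to effective combinations of boundary divisors. This approach comes from [GKM], Question 0.13, and was developed in [GiMa] and [Fe]. Pixton [P] showed that it cannot work for all nef divisors on $\overline M_{0,12}$.

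Two limitations of Theorem 0.3.1 are unavoidable. It is false for $\pi\rho$ in place of $\pi$: take $g=0$, $m=3$, and apply [A1], [A2]. Semiampleness fails in characteristic zero for $g\geq 2$, $m=0$, $n=2$, by Keel's example on the square of a curve ([Ke2]).

For $g=0$ and large $m$, the absolute F–conjecture for $\overline L_{0,S}$ is false, by Theorem 0.3.3 and Alexeev's results. We do not know whether it holds for $4\le g+m\le7$ and all $n$ without the symmetry assumption.

**0.5. Contents of the paper.** In §1 we encode the relevant genus zero divisors by set functions. In §2 we construct their sections. For this we solve a system of inequalities at each vertex of a tree, and match the solutions by a fixed point argument. Symmetric divisors are treated in §3. In §4 we pass to arbitrary genus and prove the three theorems.

## §1. Light divisors and set functions

In §§1–3 we work on $\overline M_{0,S}$ and assume only that $|S|\ge4$ and $m\ge2$.

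**1.1. Boundary divisors and F–curves.** We recall some standard facts ([Ke1], [KeMc], [GKM]). A *split* is an unordered partition of $S$ into non–empty sets $I$ and $I^c$. If both have at least two elements, it defines a boundary divisor $\Delta_I=\Delta_{I^c}$. A point lies on $\Delta_I$ exactly when this split is defined by an edge of its dual tree.

A *coefficient function* is a map $c:2^S\to\mathbf Q$ such that $c(I)=c(I^c)$, and $c(I)=0$ for $|I|\le1$. Put
$$
D(c)=\sum c(I)\,\Delta_I ,
$$
where each boundary divisor occurs once.

An F–curve $F$ determines a partition of $S$ into four non–empty sets $I_1,\dots,I_4$, and every such partition occurs. We have
$$
D(c)\cdot F=c(I_1\cup I_4)+c(I_2\cup I_4)+c(I_3\cup I_4)-\sum_{a=1}^4c(I_a). \tag{1.1}
$$
A divisor class is determined by its degrees on the F–curves.

Under a forgetful map $\overline M_{0,S}\to\overline M_{0,S_0}$, every F–curve goes to an F–curve or a point. The pullback of a boundary divisor $\Delta_J$ is $\sum_{I\cap S_0=J}\Delta_I$.

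**1.2. The painting.** Call a split *mixed* if both of its parts contain white elements. The boundary divisors of mixed splits are also called mixed. They correspond to the painted stable 2–partitions of [LoMa2].

The *type* of an F–curve is the number of its four parts that contain white elements. A divisor is *light* if it has degree zero on all F–curves of type 1. A coefficient function is *light* if it vanishes on all subsets of $B$, that is, on all splits which are not mixed.

**1.2.1. Lemma.** *Every light line bundle is represented by $D(c)$ for some light integral coefficient function $c$.*

**Proof.** Choose distinct $r,i\in W$ and a third element $j\in S$. By Kapranov's blow–up construction [Kap], the Picard group is generated by the cotangent class $\psi_r$ and the divisors $\Delta_I$ with $r\notin I$ and $3\le|I|\le|S|-2$. Moreover, $\psi_r$ is the sum of the $\Delta_I$ with $i,j\in I$ and $r\notin I$, and these are all mixed.

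Hence our bundle is represented by $D(c)$, where $c$ is integral and vanishes on subsets of $B$ with at most two elements.

Let $X\subset B$ and $|X|\ge3$. Divide $X$ into three non–empty parts and take $S\setminus X$ as the fourth part. The resulting F–curve has type 1. So (1.1) expresses $c(X)$ as a linear combination of values of $c$ on proper subsets of $X$. By induction, $c(X)=0$. ∎

**1.3. The inequalities.** Let $c$ be light. For $\emptyset\ne A\subsetneq W$ and $X\subset B$ put $c_A(X)=c(A\cup X)$. Then
$$
c_{W\setminus A}(B\setminus X)=c_A(X). \tag{1.2}
$$

Assume that $D(c)$ has non–negative degree on the F–curves of types 2 and 3. Then each $c_A$ is *submodular*:
$$
c_A(X)+c_A(Y)\ \ge\ c_A(X\cap Y)+c_A(X\cup Y). \tag{1.3}
$$
This is trivial if one of $X,Y$ contains the other. Otherwise, apply (1.1) to the partition consisting of $A\cup(X\cap Y)$, $X\setminus Y$, $Y\setminus X$ and the rest.

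Next, let $W=A_1\sqcup A_2\sqcup A_3$ with all $A_a$ non–empty, and let $B=X_1\sqcup X_2\sqcup X_3\sqcup J$. Then
$$
\sum_{a=1}^3\bigl(c_{A_a}(X_a\cup J)-c_{A_a}(X_a)\bigr)\ \ge\ 0. \tag{1.4}
$$
This is trivial for $J=\emptyset$. Otherwise, apply (1.1) with $I_a=A_a\cup X_a$ for $a\le 3$ and $I_4=J$.

**1.4. Linear relations.** Let $m\ge3$, and let $p:\overline M_{0,S}\to\overline M_{0,W}$ be the forgetful map. For $u\in\mathbf R^B$ and $X\subset B$ write $u(X)=\sum_{b\in X}u(b)$. For a family $(u_i)_{i\in W}$ of such vectors put $u_A=\sum_{i\in A}u_i$.

**1.4.1. Lemma.** *Let $u_i\in\mathbf Q^B$, $i\in W$, satisfy $u_W=0$. Let $\ell$ be a light coefficient function such that, for each $\emptyset\ne A\subsetneq W$, the number $\ell(A\cup X)-u_A(X)$ does not depend on $X\subset B$. Then $D(\ell)\sim_{\mathbf Q}p^*\Lambda$ for some divisor $\Lambda$. If $\ell$ and the $u_i$ are integral, then $D(\ell)\sim p^*\Lambda$ with $\Lambda$ integral.*

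**Proof.** We use Keel's relations for three white points and one black point. They involve only mixed splits (cf. [LoMa2], 1.3).

Take distinct $i,j,l\in W$ and $b\in B$. Let $\epsilon(I)$ be $1$ if the split separates $\{i,b\}$ from $\{j,l\}$, be $-1$ if it separates $\{j,b\}$ from $\{i,l\}$, and be $0$ otherwise. Then $\epsilon$ is a light coefficient function, and $D(\epsilon)\sim0$.

Let $e_b\in\mathbf Z^B$ be the basis vector of $b$. Consider the family with $u_i=e_b$, $u_j=-e_b$ and all other members zero. If $l\notin A$, then $\epsilon(A\cup X)=u_A(X)$. If $l\in A$, passing to the complement gives $\epsilon(A\cup X)=u_A(X)-u_A(B)$. Thus $\epsilon$ and this family satisfy the hypothesis of the lemma.

Every family with $u_W=0$ is a linear combination of such families, with integer coefficients if it is integral. Subtracting the same combination of the functions $\epsilon$ from $\ell$, we may assume that all $u_i$ vanish. Then $\ell(I)=\ell(I\cap W)$ for all $I$, and the restriction of $\ell$ to $2^W$ is a coefficient function for $W$. By 1.1, $D(\ell)$ is the pullback of the corresponding divisor. ∎

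## §2. Boundary sections

The main result of this section is the following.

**2.1. Theorem.** *Let $m\ge3$. Let $D$ be a light line bundle with non–negative degree on all F–curves of types 2 and 3. Then for every point $y\in\overline M_{0,S}$ we can write
$$
D\sim_{\mathbf Q}E+p^*\Lambda, \tag{2.1}
$$
where $E$ is an effective combination of mixed boundary divisors not passing through $y$. If $m=3$, we can arrange that $E$ is integral and $D\sim E$.*

**2.1.1. Corollary.** *Let $m\ge2$. Let $D$ be a light line bundle with non–negative degree on all F–curves of types 2 and 3.*

*(a) If $m\ge3$, then $D$ is $p$–semiample. In particular, it has non–negative degree on every curve contracted by $p$.*

*(b) If $m\le3$, then $D$ is generated by global sections.*

**Deduction of the Corollary.** By (2.1), a positive multiple of $D$ has a section which is defined over a neighbourhood of $p(y)$ and does not vanish at $y$. By quasi–compactness one multiple serves for all $y$. This proves (a).

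For $m=3$, statement (b) is the last assertion of the theorem. If $m=2$, all F–curves have type at most 2, so $D$ is F–nef. Repaint one black element white. An F–curve of type 1 for the new painting has type 1 for the old one. Hence $D$ remains light, and the case $m=3$ applies. ∎

The theorem is proved in 2.2–2.6. By Lemma 1.2.1 we may take $D=D(c)$ with $c$ light and integral, so that (1.3) and (1.4) hold.

**2.2. The tree.** Choose a trivalent tree $\tau$ with tails labeled by $S$ which contracts to the dual tree of $y$. Call a vertex of $\tau$ *white* if each of its three branches carries a white tail. White vertices are the branch points of the subtree spanned by $W$. There is at least one, because $m\ge3$.

Below, *flag* always means a flag (half–edge or tail) at a white vertex. The labels on the branch starting with a flag $f$ form a set $A_f\cup T_f$, with $A_f\subset W$ and $T_f\subset B$. Put $c_f=c_{A_f}$.

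Starting with $f$, follow the subtree spanned by $W$ until the path ends or branches. There are two possibilities.

(i) We arrive at a white tail $i$. Then $A_f=\{i\}$, and we put $R_f=\emptyset$.

(ii) We arrive at another white vertex, through a flag $f'$. Then $A_{f'}=W\setminus A_f$, and we put $R_f=B\setminus T_{f'}$.

In both cases the splits met along this path are given by sets $A_f\cup X$, where $X$ runs through a chain descending from $T_f$ to $R_f$. Every mixed split of $\tau$ occurs on one of these paths.

Refine this chain to a maximal chain $\mathcal C_f$ of sets between $R_f$ and $T_f$. In case (ii), make the choices so that $\mathcal C_{f'}$ consists of the complements of the members of $\mathcal C_f$. For consecutive members $X$ and $X\cup\{b\}$ of $\mathcal C_f$ put
$$
v_f(b)=c_f(X\cup\{b\})-c_f(X).
$$
This defines $v_f\in\mathbf Z^{T_f\setminus R_f}$, the greedy vector of Edmonds [E]. In case (ii), (1.2) gives $v_{f'}=-v_f$.

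**2.3. Vectors attached to flags.** Let $P_f$ be the polyhedron of all $w\in\mathbf R^{B\setminus T_f}$ such that
$$
w(X)\le c_f(T_f\cup X)-c_f(T_f)\quad\text{for all }X\subset B\setminus T_f. \tag{2.2}
$$
Decreasing a coordinate of $w$ preserves these inequalities.

Given a collection $\mathbf w=(w_f)\in\prod_fP_f$, define $u_f\in\mathbf R^B$ by
$$
u_f=w_f\ \text{ on }B\setminus T_f,\qquad u_f=v_f\ \text{ on }T_f\setminus R_f,\qquad u_f=-w_{f'}\ \text{ on }R_f. \tag{2.3}
$$
The last clause is void in case (i). In case (ii) we have $u_{f'}=-u_f$.

**2.3.1. Lemma.** *The function $h(X)=c_f(X)-u_f(X)$ on $2^B$ attains its minimum at every member of $\mathcal C_f$.*

**Proof.** Write $R=R_f$ and $T=T_f$. The function $h$ is submodular. By the definition of $v_f$ it takes one value $h_0$ on the chain $\mathcal C_f$, say $R=X_0\subset\dots\subset X_k=T$. We first check that $h(X)\ge h_0$ in three cases.

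If $X\supset T$, this is (2.2).

If $X\subset R$, there is nothing to prove in case (i). In case (ii), (1.2) gives
$$
h(X)-h(R)=c_{f'}\bigl(T_{f'}\cup(R\setminus X)\bigr)-c_{f'}(T_{f'})-w_{f'}(R\setminus X),
$$
which is non–negative by (2.2) for $f'$.

If $R\subset X\subset T$, consider the differences $h(X\cap X_j)-h(X\cap X_{j-1})$. Such a difference is zero if the element of $X_j\setminus X_{j-1}$ is not in $X$. Otherwise it is at least $h(X_j)-h(X_{j-1})=0$, by submodularity. Summing over $j$ gives $h(X)\ge h_0$.

Now let $X$ be arbitrary and put $Y=X\cap T$. Using submodularity twice, we get
$$
h(X)\ \ge\ h(Y)+h(X\cup T)-h_0\ \ge\ h(Y)\ \ge\ h(Y\cap R)+h(Y\cup R)-h_0\ \ge\ h_0. \qquad ∎
$$

Our aim is to choose $\mathbf w$ so that the three vectors $u_f$ at each white vertex add up to zero.

**2.4. One vertex.** We need the discrete separation theorem of Frank [Fr]. Let $\phi,\phi'$ be submodular functions on $2^B$ which vanish at $\emptyset$ and satisfy $\phi+\phi'\ge0$. Then there is $q\in\mathbf R^B$ with
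$$
-\phi'(X)\le q(X)\le\phi(X)\quad\text{for all }X\subset B.
$$
If $\phi$ and $\phi'$ are integral, $q$ can be chosen integral.

Fix a white vertex and number its flags $1,2,3$. The sets $A_a$ partition $W$, and the sets $T_a$ partition $B$. We regard elements of $P_a$ as vectors in $\mathbf R^B$ vanishing on $T_a$.

**2.4.1. Lemma.** *Let $z\in\mathbf R^B$ satisfy
$$
z(Y)\ge c_a(T_a)-c_a(T_a\setminus Y)\quad\text{for }Y\subset T_a,\ a=1,2,3. \tag{2.4}
$$
Then there are $w_a\in P_a$ with $z+w_1+w_2+w_3\ge0$ in every coordinate. If $z$ is integral, the $w_a$ can be chosen integral.*

**Proof.** The functions $\phi_a(X)=c_a(T_a\cup X)-c_a(T_a)$ on $2^B$ are submodular, integral, and vanish at $\emptyset$. Let $J\subset B$. Applying (2.4) to $Y=J\cap T_a$, we obtain
$$
z(J)+\sum_a\phi_a(J)\ \ge\ \sum_a\bigl(c_a(T_a\cup J)-c_a(T_a\setminus J)\bigr).
$$
The right hand side is non–negative by (1.4) with $X_a=T_a\setminus J$.

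Two applications of the separation theorem now give vectors $q_1,q_2$ such that, as functions on $2^B$,
$$
-(\phi_2+\phi_3+z)\le q_1\le\phi_1,\qquad -(\phi_3+z+q_1)\le q_2\le\phi_2 .
$$
Put $q_3=-(z+q_1+q_2)$. Then $q_3\le\phi_3$ as well.

Let $w_a$ agree with $q_a$ outside $T_a$ and vanish on $T_a$. It lies in $P_a$. For $b\in T_a$ we have $q_a(b)\le\phi_a(\{b\})=0$, so $w_a\ge q_a$. Therefore $z+\sum w_a\ge z+\sum q_a=0$. If $z$ is integral, all these vectors can be chosen integral. ∎

**2.5. All vertices at once.** For a white vertex $v$ and a collection $\mathbf w\in\prod P_f$, let $z_v(\mathbf w)\in\mathbf R^B$ be the vector that agrees with $u_f$ on $T_f$ for each flag $f$ at $v$. It is an affine function of $\mathbf w$ with integer coefficients, and
$$
\sum_{f\text{ at }v}u_f=z_v(\mathbf w)+\sum_{f\text{ at }v}w_f. \tag{2.5}
$$
By Lemma 2.3.1, $T_f$ minimizes $c_f-u_f$. Hence $z_v(\mathbf w)$ satisfies (2.4).

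We first find a rational $\mathbf w$ for which all the sums (2.5) are non–negative. If $m=3$, there is one white vertex, and $z_v$ is integral and independent of $\mathbf w$. Lemma 2.4.1 then gives an integral solution.

In general, the data at neighbouring vertices depend on each other. Put $M=2\max_I|c(I)|$, and let $K\subset\prod P_f$ consist of the collections with all coordinates $\ge-M$. This is a compact convex set. It contains the collection with all coordinates equal to $-M$.

If $w\in P_f$, then $w^+=\max(w,-M)$ also lies in $P_f$. Indeed, suppose that $X$ contains a coordinate which has been raised, and let $X'\subset X$ be the set of those which have not. Then
$$
w^+(X)\le w(X')-M\le c_f(T_f\cup X')-c_f(T_f)-M\le c_f(T_f\cup X)-c_f(T_f).
$$

For $\mathbf w\in K$ put
$$
\Phi(\mathbf w)=\Bigl\{\mathbf w'\in K\ :\ z_v(\mathbf w)+\sum_{f\text{ at }v}w'_f\ge0\ \text{ for all white }v\Bigr\}.
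$$
This set is convex. It is non–empty: apply Lemma 2.4.1 at each white vertex separately, and then replace each vector $w$ by $w^+$. The graph of $\Phi$ is closed.

By Kakutani's fixed point theorem [Kak], some $\mathbf w$ lies in $\Phi(\mathbf w)$. The set of such $\mathbf w$ is defined by linear inequalities with integer coefficients, so it contains a rational point. For this point all the sums (2.5) are non–negative.

It remains to make them zero. Fix $b\in B$ and visit the white vertices in order of increasing distance from the tail $b$. At the current vertex choose a flag $f$ with $b\notin T_f$, and decrease $w_f(b)$ until the $b$–coordinate of (2.5) vanishes. The vector $w_f$ stays in $P_f$.

This step affects no other vertex in case (i). In case (ii) it increases the $b$–coordinate of the sum at the vertex of $f'$. That vertex is farther from $b$ and has not yet been visited. After doing this for every $b$, we have
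$$
\sum_{f\text{ at }v}u_f=0\quad\text{for every white vertex }v. \tag{2.6}
$$
The vectors are still rational, and integral if $m=3$.

**2.6. End of the proof of Theorem 2.1.** For $i\in W$ put $u_i=u_f$, where $f$ is the unique flag with $A_f=\{i\}$.

In case (ii), let $f_1,f_2$ be the other two flags at the vertex of $f'$. Then $A_f=A_{f_1}\sqcup A_{f_2}$, and (2.6) gives $u_f=-u_{f'}=u_{f_1}+u_{f_2}$. By induction on $|A_f|$ we get $u_f=u_{A_f}$ for all $f$. Applying (2.6) once more, we get $u_W=0$.

For $\emptyset\ne A\subsetneq W$ and $X\subset B$ define
$$
e(A\cup X)=c_A(X)-u_A(X)-\min_{Y\subset B}\bigl(c_A(Y)-u_A(Y)\bigr),
$$
and put $e=0$ on all remaining subsets of $S$. Clearly $e\ge0$.

Since $u_{W\setminus A}(B\setminus X)=u_A(X)-u_A(B)$, formula (1.2) shows that $e(I)=e(I^c)$. By Lemma 2.3.1, $e$ vanishes on all mixed splits of $\tau$, including those defined by white tails. Thus $e$ is a light coefficient function, and the effective divisor $E=D(e)$ does not pass through $y$.

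Finally, $\ell=c-e$ satisfies the hypothesis of Lemma 1.4.1, which gives (2.1). If $m=3$, all the data are integral and $\overline M_{0,W}$ is a point, so $D\sim E$. ∎

**2.7. Example: the blown–up permutohedral variety.** Let $W=\{0,1,\infty\}$, $n\ge2$, and $N=B\cup\{1\}$. Let $V$ be the blow–up, at the unit of the torus, of the permutohedral variety with white points $0,\infty$ and black points $N$.

Kapranov's construction gives a birational morphism $\overline M_{0,S}\to V$ (cf. [CT]). The toric divisors pull back to the $\Delta_{\{0\}\cup X}$ with $\emptyset\ne X\subsetneq N$. The exceptional divisor pulls back to $\Delta_{\{0,\infty\}}$. So any line bundle on $V$ pulls back to
$$
D=\sum_X\varphi(X)\,\Delta_{\{0\}\cup X}-t\,\Delta_{\{0,\infty\}},
$$
with integers $\varphi(X)$ and $t$. Put $\varphi(\emptyset)=\varphi(N)=0$.

If $0$ and $\infty$ lie in one part of an F–curve, the degree of $D$ is $t$ when this part is $\{0,\infty\}$, and zero otherwise. In particular, $D$ is light. If the parts are $\{0\}\cup X$, $\{\infty\}\cup X'$, $J$, $J'$, the degree is
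$$
\varphi(X\cup J)+\varphi(X\cup J')-\varphi(X)-\varphi(X\cup J\cup J'),
$$
diminished by $t$ when $X=X'=\emptyset$.

By Corollary 2.1.1(b), the line bundle on $V$ is therefore nef if and only if $\varphi$ is submodular and
$$
0\le t\le\min_{\emptyset\ne J\subsetneq N}\bigl(\varphi(J)+\varphi(N\setminus J)\bigr).
$$
In that case it is generated by global sections. The upper bound is the Seshadri constant at the unit, first computed in [I].

## §3. Symmetric divisors

**3.1. Proposition.** *Assume the F–conjecture for $\overline M_{0,m+1}$. Let $D$ be a light F–nef divisor on $\overline M_{0,S}$ whose class is invariant under permutations of $B$. Then $D$ is nef.*

**Proof.** Pullbacks of F–nef divisors by forgetful maps are F–nef. Hence the F–conjecture holds for $\overline M_{0,k}$ whenever $k\le m+1$. This settles the case $n\le1$. For $n\ge2$ we use induction on $|S|$. Let $C$ be an irreducible curve.

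*Case (i): $C$ lies in a mixed boundary divisor $\Delta_I$.* We have
$$
\Delta_I=\overline M_{0,I\cup\{*\}}\times\overline M_{0,I^c\cup\{*\}},
$$
and the restriction of $D$ is the sum of the pullbacks of divisors $D_1,D_2$ from the two factors.

Paint $*$ white on both sides. Each factor then has between $2$ and $m$ white points, and fewer than $|S|$ points in all. An F–curve of one factor, multiplied by a zero–dimensional stratum of the other, is an F–curve of $\overline M_{0,S}$ of the same type.

Therefore $D_1$ and $D_2$ are light and F–nef. Their degrees on F–curves, and hence their classes, are invariant under permutations of their black points. By induction they are nef, a factor with three points being trivial. Thus $D\cdot C\ge0$.

*Case (ii): $C$ lies in no mixed boundary divisor.* By Lemma 1.2.1 and averaging, we may take $D=D(c)$, where $c$ is light and $c_A(X)$ depends only on $A$ and $|X|$. By (1.3), $c_A(X)$ is a concave function of $|X|$. Hence
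$$
c_A(X)\ \ge\ \frac{|X|}{n}\,c_A(B)+\Bigl(1-\frac{|X|}{n}\Bigr)c_A(\emptyset). \tag{3.1}
$$

Define a coefficient function for the set $W\cup\{*\}$ by $c_0(A)=c(A)$ and $c_0(A\cup\{*\})=c(A\cup B)$, for $A\subset W$. Replacing $*$ by $B$ turns a partition of $W\cup\{*\}$ into a partition of $S$, and does not change the value of (1.1). So $D_0=D(c_0)$ is F–nef on $\overline M_{0,m+1}$. It is nef by assumption.

For $b\in B$ let $p_b:\overline M_{0,S}\to\overline M_{0,W\cup\{*\}}$ forget the black points other than $b$ and rename $b$ as $*$. By 1.1, the divisor $\frac1n\sum_bp_b^*D_0$ is a combination of mixed boundary divisors. Its coefficient at $\Delta_{A\cup X}$ is the right hand side of (3.1). Consequently
$$
D=\frac1n\sum_{b\in B}p_b^*D_0+E,
$$
where $E$ is an effective combination of mixed boundary divisors. Both summands have non–negative degree on $C$. ∎

## §4. Arbitrary genus

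**4.1. The flag map.** We return to the assumptions of 0.2. We may suppose that $n\ge1$. For $n=0$, Theorem 0.3.1 is empty, and the other assertions follow from the case $n=1$ by pulling back along $\pi$.

Let $G$ be a set of $g$ new elements, painted white. Put $W'=W\sqcup G$ and $S'=S\sqcup G$. Then $|W'|=g+m\ge2$. Let
$$
\iota:\overline M_{0,S'}\to\overline M_{g,S}
$$
attach a one–pointed nodal curve of arithmetic genus one at each point of $G$. For $g=0$ this is the identity. The map $\iota$ sends F–curves onto F–curves. If $|S'|=3$, its source is a point, and the assertions below about divisors on it hold trivially.

We use the following result ([GKM], Theorem 0.3).

**4.1.1. Theorem (Gibney, Keel, Morrison).** *Let $g\ge1$, and let the characteristic be different from $2$. An F–nef divisor on $\overline M_{g,S}$ is nef if its pullback by $\iota$ is nef.*

For a divisor $D$ on $\overline L_{g,S}$ put $D'=\iota^*\rho^*D$. Since $\rho$ is surjective, we conclude in every genus:
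$$
\text{if $D$ is F–nef and $D'$ is nef, then $D$ is nef.} \tag{4.1}
$$

**4.1.2. Lemma.** *(a) $D'$ is light.*

*(b) The map $\rho\iota$ sends every F–curve of type 2 or 3 to a point or onto a vertical F–curve.*

*(c) If $g+m\ge3$, a curve in $\overline M_{0,S'}$ is contracted by $\pi\rho\iota$ if and only if it is contracted by $p:\overline M_{0,S'}\to\overline M_{0,W'}$.*

**Proof.** Along an F–curve of type 1, the only moving component lies in a rational tail carrying only black points. The map $\rho$ collapses this tail. So $\rho\iota$ contracts the F–curve, which proves (a).

If $g+m\ge3$, then $\pi\rho\iota$ is the composition of $p$ with the gluing map $\overline M_{0,W'}\to\overline M_{g,W}$. The latter is finite, which proves (c). It also proves (b) in this case, because $p$ contracts F–curves of type at most 3. If $g+m=2$, then $\pi\rho\iota$ is constant and (b) is clear. ∎

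**4.2. Proof of Theorem 0.3.2.** Let $D$ be F–nef. Then $D'$ is light and F–nef, and $S'$ has two or three white elements. By Corollary 2.1.1(b), applied to an integral multiple, $D'$ is nef. Now (4.1) shows that $D$ is nef.

Suppose that $g=0$ and that $D$ is a line bundle. Then $\rho^*D$ is generated by global sections. Since $\rho$ is birational and $\overline L_{0,S}$ is smooth, all these sections are pulled back from sections of $D$. Hence $D$ is generated by global sections. ∎

**4.3. Proof of Theorem 0.3.1.** Necessity is clear. Let $D$ have non–negative degree on all vertical F–curves. By Lemma 4.1.2, Corollary 2.1.1 applies to an integral multiple of $D'$.

If $g=0$, it shows that $\rho^*D$ is semiample over $\overline M_{0,W}$. Since $\rho_*\mathcal O=\mathcal O$, the same is true for $D$, and the theorem follows.

Let $g\ge1$, and let $Z\subset\overline L_{g,S}$ be the image of $\rho\iota$. Any curve in $Z$ contracted by $\pi$ is the image of a curve $C$ in $\overline M_{0,S'}$. We have $D'\cdot C\ge0$. For $g+m\ge3$ this follows from Lemma 4.1.2(c) and Corollary 2.1.1(a). For $g+m=2$ it follows from Corollary 2.1.1(b). Thus $D|_Z$ is $\pi$–nef.

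Choose ample divisors $H$ on $\overline L_{g,S}$ and $H_0$ on $\overline M_{g,W}$, and a rational $\varepsilon>0$. The divisor $D+\varepsilon H$ is ample on every fibre of $\pi|_Z$. By [La], Theorem 1.7.8 and Proposition 1.7.10, the divisor
$$
D_k=D+\varepsilon H+k\,\pi^*H_0
$$
is ample on $Z$ for all large $k$. In particular, $D_k'$ is nef.

For large $k$ the divisor $D_k$ is also F–nef. Indeed, it is positive on vertical F–curves for every $k$, and $\pi^*H_0$ is positive on each of the finitely many other F–curves.

By (4.1), $D_k$ is nef. For a curve $\Gamma$ contracted by $\pi$ this gives
$$
(D+\varepsilon H)\cdot\Gamma=D_k\cdot\Gamma\ge0 .
$$
Letting $\varepsilon$ tend to zero, we get $D\cdot\Gamma\ge0$. ∎

**4.4. Proof of Theorem 0.3.3.** Let $D$ be F–nef and invariant under permutations of $B$. Then $D'$ is light, F–nef and invariant. The set $S'$ has $g+m$ white elements, so $D'$ is nef by Proposition 3.1. By (4.1), $D$ is nef.

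For the converse, let $g=0$ and let $D_0$ be F–nef on $\overline M_{0,m+1}$. For $b\in B$, forgetting the other black points gives a morphism
$$
q_b:\overline L_{0,S}\to\overline L_{0,W\cup\{b\}}=\overline M_{0,m+1}.
$$
The divisor $\sum_bq_b^*D_0$ is F–nef and invariant, hence nef by hypothesis. The locus where all black points coincide is isomorphic to $\overline M_{0,m+1}$, and the restriction of this divisor to it is $nD_0$. So $D_0$ is nef. ∎
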